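\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,natbib,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\Partition}{\textsc{Partition}}

\title{Tight Bounds for Succinct Ambiguous Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-ambiguous contract presents an ambiguity-averse agent with $k$ payment functions. D\"utting, Feldman, and Rashti showed that, with $n$ actions, the worst-case fraction of the unrestricted ambiguous optimum that such contracts retain lies between $1/(n-k)$ and $1/\lceil (n-1)/k\rceil$. We determine this succinctness gap for all $n$ and $k$: it equals $1/\lceil (n-1)/k\rceil$, and for monotone contracts it equals $1/\lceil (n-2)/k\rceil$. We also determine how well the optimal $k$-ambiguous contract can be approximated. For every $s$, the ratio $1/\lceil (n-1-s)/k\rceil$ is achievable in time $9^s$ times a polynomial. For $k\ge2$, beating this ratio by a constant factor is \textsf{NP}-hard if $s=n^{\Omega(1)}$, and is impossible in polynomial time under the Exponential Time Hypothesis if $s=\omega(\log n)$. In particular, the approximation threshold is $(1+o(1))k/n$ for $2\le k=o(n)$, and exactly $1/\lceil1/\beta\rceil$ for $k=\lceil\beta n\rceil$. The strongest previous inapproximability bound was $3/4$, for $k\approx n/3$.
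\end{abstract}

\section{Introduction}\label{sec:intro}

Contract design asks how a principal should pay for outcomes when she cannot see the action that produced them \citep{Holmstrom79,GrossmanHart83}. Its algorithmic side has developed quickly; see the surveys of \citet{DFT24,DFT26}.

\citet{DFPS24} showed that the principal can profit from leaving the terms of payment ambiguous. In their model she announces several payment functions, and the agent judges each of his $n$ actions by the function that is worst for it. This can raise her utility by a factor of $n-1$, but doing so may take $n-1$ payment functions.

\paragraph{The Cost of Succinctness.}
\citet{DFR25} introduced \emph{$k$-ambiguous} contracts, which have at most $k$ payment functions. They proved that the best way to implement a given action is to split the other actions into $k$ groups and solve a classic contract problem for each group. They then studied two quantitative questions. How much utility does the limit of $k$ functions cost? How much of the best $k$-ambiguous utility can be obtained efficiently? On both questions their upper and lower bounds can differ by a factor linear in $n$. We give matching bounds for both.

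\subsection{Our Results}

\paragraph{The Succinctness Gap.}
Let $\rho_k(\Gamma_n)$ be the infimum, over instances with $n$ actions, of the ratio between the optimal $k$-ambiguous utility and the optimal unrestricted ambiguous utility. \citet{DFR25} proved
\[
\frac1{n-k}\;\le\;\rho_k(\Gamma_n)\;\le\;\frac1{\lfloor (n-2)/k\rfloor+1}=\frac1{\lceil (n-1)/k\rceil}
\qquad(1\le k\le n-2).
\]
The two sides agree only for $k=1$ and $k=n-2$. Our main result raises the lower bound to meet the upper bound everywhere.

\medskip\noindent\textbf{Theorem} (Theorem~\ref{thm:gap}). For all $n\ge2$ and $k\ge1$, we have $\rho_k(\Gamma_n)=1/\lceil (n-1)/k\rceil$.
\medskip

For example, $\lceil (n-1)/2\rceil$ payment functions always secure half of the unrestricted optimum, where the earlier guarantee was about $2/n$. The proof finds a long interval that contains the welfare of fewer than $k$ actions. It spends one payment function on each of these actions and one linear contract on all actions below the interval. It then scales payments down until some action above the interval is a best response.

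\paragraph{Approximation and Hardness.}
The same argument gives a family of approximation algorithms, and we show that this family is optimal.

\medskip\noindent\textbf{Theorem} (Theorems~\ref{thm:alg} and~\ref{thm:hard}). For $0\le s\le n-1-k$, the optimal $k$-ambiguous contract can be approximated with ratio $1/\lceil (n-1-s)/k\rceil$ in time $9^s$ times a polynomial. If $k\ge2$ and this ratio is less than $1$, then improving it by a constant factor in polynomial time implies $\mathsf P=\mathsf{NP}$ when $s=n^{\Omega(1)}$, and refutes the Exponential Time Hypothesis (ETH) when $s=\omega(\log n)$.
\medskip

The table compares these results with those of \citet{DFR25}. In the ``Threshold'' column, each ratio is achievable in polynomial time, and improving a ratio below $1$ by a constant factor is \textsf{NP}-hard.

\begin{center}
\begin{tabular}{lccc}
\toprule
Regime & Previous algorithm & Previous hardness & Threshold\\
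\midrule
$2\le k=o(n)$ & $1/(n-k)$ & exact optimization & $(1+o(1))k/n$\\
$k\approx n/3$ & $1/(n-k)$ & better than $3/4$ & $1/3$\\
$k=\lceil\beta n\rceil$, $0<\beta<1$ & $1/(n-k)$ & exact optimization & $1/\lceil1/\beta\rceil$\\
$n-k=O(\log n)$ & exact if $n-k=O(1)$ & see Remark~\ref{rem:frontier} & $1$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Extension to Monotone Contracts.}
The computational results also hold when payments must be monotone in the reward. For the monotone succinctness gap, \citet{DFR25} proved the lower bound $1/(n-k)$ and noted that their upper bound does not carry over directly. The exact value turns out to be slightly different.

\medskip\noindent\textbf{Theorem} (Theorem~\ref{thm:mon}). For all $n\ge3$ and $k\ge1$, we have $\rho^\mon_k(\Gamma_n)=1/\lceil (n-2)/k\rceil$.

\subsection{Related Work}

\paragraph{Ambiguous Contracts.}
Strategic ambiguity in contracts goes back to \citet{BW98}. The model used here is due to \citet{DFPS24}. It builds on max-min preferences \citep{GS89} and on the ambiguous mechanisms of \citet{DKM17}. The closest work is \citet{DFR25}. The upper bound in Theorem~\ref{thm:gap} is theirs, as is the view of a contract as a partition of the competing actions. Our hard instances combine two of their devices: $k$ parallel chains of actions that require separate payment functions, and payments that encode machine loads. We couple the two so that any overload, however small, destroys almost all of the target action's advantage.

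\paragraph{Simple Contracts.}
Linear contracts are robustly optimal \citep{Carroll15}, and \citet{DRT19} determined their worst-case approximation ratio. Their analysis follows the agent's best response as a linear contract is scaled. Our Lemma~\ref{lem:scale} applies this idea to a whole collection of payment functions. The costs along our chains are those of their equal-revenue instance.

\paragraph{Exponential-Time Complexity.}
To partition $k+s$ actions into $k$ groups in time $2^{O(s)}$ times a polynomial, we adapt the matching idea used for coloring an $n$-vertex graph with $n-s$ colors \citep{CFJ04}. Our ETH bound rests on \citet{IPZ01} and \citet{JLL16}.

\section{Model and Preliminaries}\label{sec:model}

An instance $\mathcal I$ has $n$ actions and finitely many outcomes. Outcome $j$ has reward $r_j\ge0$. Action $x$ has cost $c_x\ge0$ and outcome distribution $p_x$. Its expected reward is $R_x=\sum_jp_{xj}r_j$, and its welfare is $W_x=R_x-c_x$. Action $1$ is a \emph{null action}, meaning that $c_1=R_1=0$. In computational statements all data are rationals written in binary, and $|\mathcal I|$ is the input length.

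\subsection{Ambiguous Contracts}

A payment function is a non-negative vector $t$ indexed by the outcomes. Write $T_x(t)=\sum_jp_{xj}t_j$ and $U_A(x\mid t)=T_x(t)-c_x$. For a finite collection $\tau$ of payment functions, let $U_A(x\mid\tau)=\min_{t\in\tau}U_A(x\mid t)$.

\begin{definition}[IC $k$-ambiguous contract]
Let $\tau$ be a multiset of $k$ payment functions and let $a$ be an action. The contract $\langle\tau,a\rangle$ is \emph{incentive compatible} (IC) if $a$ maximizes $U_A(\cdot\mid\tau)$ and $T_a(t)$ is the same for all $t\in\tau$. The second condition is called \emph{consistency}. The principal's utility is $R_a-T_a(t)=W_a-U_A(a\mid\tau)$.
\end{definition}

In an IC contract $U_A(a\mid\tau)\ge U_A(1\mid\tau)\ge0$, so the principal's utility is at most $W_a$. Let $\OPT_k$ be her optimal utility from IC $k$-ambiguous contracts, and let $\OPT_\infty=\max_k\OPT_k$. The \emph{succinctness gap} $\rho_k(\Gamma_n)$ is the infimum of $\OPT_k/\OPT_\infty$ over the instances with $n$ actions and $\OPT_\infty>0$.

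A payment function is \emph{monotone} if $r_j\ge r_{j'}$ implies $t_j\ge t_{j'}$. In particular, outcomes with equal rewards receive equal payments. The \emph{monotone model} allows only such functions, and we mark its quantities with the superscript $\mon$. In both models the allowed functions form a polyhedral cone that contains $r$ and the non-negative constants. The rest of this section, Section~\ref{sec:windows}, and Section~\ref{sec:alg} use nothing else about the cone, so they apply to both models.

\subsection{Separating Actions}

\begin{definition}[Separation]
Let $a$ be an action, $S\subseteq[n]\setminus\{a\}$, and $v\ge0$. A payment function $t$ \emph{separates $a$ from $S$ at level $v$} if
\[
U_A(a\mid t)\ \ge\ v\ \ge\ U_A(y\mid t)\qquad\text{for all }y\in S.
\]
Let $\nu_a(S)$ be the least level at which this is possible, or $\infty$ if there is none. For $B\subseteq[n]\setminus\{a\}$, let $\nu_a^k(B)$ be the minimum of $\max_\ell\nu_a(S^\ell)$ over the partitions of $B$ into $k$ possibly empty sets $S^1,\dots,S^k$.
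\end{definition}

The value $\nu_a(S)$ and a corresponding $t$ are computed by a linear program. Both $\nu_a$ and $\nu_a^k$ are non-decreasing under inclusion, and $\nu_a(\emptyset)=0$. Adding a constant to $t$ shows that separation is possible at every level $v\ge\nu_a(S)$. The following is one direction of the separability theorem of \citet{DFR25}.

\begin{observation}\label{obs:sep}
If $\langle\tau,a\rangle$ is an IC $k$-ambiguous contract and $v=U_A(a\mid\tau)$, then $\nu_a^k([n]\setminus\{a\})\le v$. In particular, $\nu_a(\{y\})\le v$ for all $y\ne a$.
\end{observation}

\begin{proof}
Assign each $y\ne a$ to a function $t\in\tau$ that minimizes $U_A(y\mid t)$. Then $U_A(y\mid t)\le v=U_A(a\mid t)$, where the equality is consistency.
\end{proof}

\section{Succinct Contracts from Welfare Windows}\label{sec:windows}

All of our positive results come from one proposition. It starts from a target action $a$ that can be separated from each competitor individually. The contract it produces may implement a different action.

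\begin{proposition}\label{prop:main}
Let $k\ge1$ and $0\le s\le n-2$ be integers. Let $a$ be an action, and let $0\le v<W_a$ satisfy $\nu_a(\{y\})\le v$ for all $y\ne a$. Put
\[
L=\left\lceil\frac{n-1-s}{k}\right\rceil,\qquad u=\frac{W_a-v}{L},\qquad B=\{y\ne a: W_y<v+u\}.
\]
If $\nu_a^k(B)\le v$ or $|B|>k+s$, then some IC $k$-ambiguous contract gives the principal utility at least $u$. It can be computed in polynomial time, given a witnessing partition of $B$ in the first case.
\end{proposition}

\paragraph{Proof Outline.}
We first show that it suffices to deter the actions of low welfare: if other deviations remain, the principal can implement one of them instead. We then deter the low-welfare actions, either directly or with the help of a linear contract.

\subsection{A Scaling Routine}

\begin{lemma}\label{lem:scale}
Let $\tau$ be a collection of $k$ payment functions, and suppose $U_A(a\mid\tau)\ge v\ge0$. Let
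\[
X=\{x:U_A(x\mid\tau)>v\}.
\]
In polynomial time one can find an IC $k$-ambiguous contract that gives the principal utility at least $\min_{x\in X\cup\{a\}}W_x-v$.
\end{lemma}

\begin{proof}
Let $M_x=\min_{t\in\tau}T_x(t)$. If $X=\emptyset$, put $x^\star=a$ and $\theta=1$. Otherwise let $x^\star\in X$ minimize $(v+c_x)/M_x$, and let $\theta\in[0,1)$ be the minimum value. In both cases
\[
\theta M_x-c_x\le v\quad\text{for all }x\in[n],\qquad\text{with equality for }x=x^\star .
\]
To obtain consistency we rescale each function, as in \citet{DFPS24}. Replace $t\in\tau$ by
\[
\hat t=\theta\cdot\frac{M_{x^\star}}{T_{x^\star}(t)}\cdot t,
\]
reading $0/0$ as $1$, and call the new collection $\hat\tau$. Every $\hat t$ satisfies $T_{x^\star}(\hat t)=\theta M_{x^\star}=v+c_{x^\star}$. Since $\hat t\le\theta t$, every action $x$ has $U_A(x\mid\hat\tau)\le\theta M_x-c_x\le v$. Hence $\langle\hat\tau,x^\star\rangle$ is IC, and it gives the principal $W_{x^\star}-v$.
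\end{proof}

\subsection{Finding a Sparse Window}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We consider the two hypotheses in turn.

\medskip\noindent\textbf{Case 1:} $\nu_a^k(B)\le v$.
Let $\tau$ consist of $k$ functions that separate $a$ at level $v$ from the $k$ parts of $B$. Then $U_A(a\mid\tau)\ge v$, and no action $x$ with $U_A(x\mid\tau)>v$ lies in $B$. Every action outside $B$, including $a$, has welfare at least $v+u$. Lemma~\ref{lem:scale} gives utility at least $u$.

\medskip\noindent\textbf{Case 2:} $|B|\ge k+s+1$.
Since $n-1-s\le kL$, the number of actions outside $B\cup\{a\}$ is at most
\[
n-1-(k+s+1)\le k(L-1)-1 .
\]
In particular $L\ge2$. Only these actions can have welfare in one of the $L-1$ disjoint open intervals
\[
\bigl(v+ju,\ v+(j+1)u\bigr),\qquad j=1,\dots,L-1 .
\]
So one of the intervals, say $(w,w+u)$, has the property that $Z=\{y:w<W_y<w+u\}$ contains at most $k-1$ actions.

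For $y\in Z$, let $t^y$ separate $a$ from $\{y\}$ at level $w$. This is possible because $w\ge v$. Let $\tau$ consist of these functions and $k-|Z|\ge1$ copies of $r$. For every action $x$ we have $U_A(x\mid r)=W_x$. Since $W_a\ge w+u$, it follows that $U_A(a\mid\tau)\ge w$.

Now suppose $U_A(x\mid\tau)>w$. Then $W_x>w$ because $r\in\tau$, and $x\notin Z$ by the choice of the functions $t^y$. Therefore $W_x\ge w+u$. Lemma~\ref{lem:scale}, applied at level $w$, gives utility at least $u$.
\end{proof}

\section{The Succinctness Gap}\label{sec:gap}

\begin{theorem}[Exact gap]\label{thm:gap}
For all $n\ge2$ and $k\ge1$,
\[
\rho_k(\Gamma_n)=\frac1{\lceil (n-1)/k\rceil}.
\]
\end{theorem}

The negative direction is known, and we use it in the following form.

\begin{theorem}[{\citealp[Theorem 4.2]{DFR25}}]\label{thm:dfr}
If $n\ge3$ and $1\le k\le n-2$, then $\rho_k(\Gamma_n)\le1/(\lfloor (n-2)/k\rfloor+1)$.
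\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Consider an instance with $\OPT_\infty>0$. Let $\langle\tau,a\rangle$ be an optimal unrestricted contract, and let $v=U_A(a\mid\tau)$. Then $W_a-v=\OPT_\infty$, and Observation~\ref{obs:sep} gives $\nu_a(\{y\})\le v$ for all $y\ne a$. Apply Proposition~\ref{prop:main} with $s=0$. If $|B|\le k$, the partition into singletons shows that $\nu_a^k(B)\le v$. So one of the two hypotheses holds, and $\OPT_k\ge\OPT_\infty/\lceil (n-1)/k\rceil$.

The reverse inequality is trivial for $k\ge n-1$. For $k\le n-2$ it is Theorem~\ref{thm:dfr}, since $\lfloor (n-2)/k\rfloor+1=\lceil (n-1)/k\rceil$.
\end{proof}

\begin{remark}
Equivalently, for each positive integer $L$, the least number of payment functions that always secures a $1/L$ fraction of $\OPT_\infty$ is $\lceil (n-1)/L\rceil$. The proof of the lower bound uses $c_1=0$, but not $R_1=0$.
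\end{remark}

\section{Computational Complexity: Approximation and Hardness}\label{sec:complexity}

An algorithm has \emph{ratio} $\alpha$ if it always returns an IC $k$-ambiguous contract that gives the principal utility at least $\alpha\cdot\OPT_k$. The case $k=1$ is solved by linear programming. For all other $k$ we have the following pair of results, both valid in the general and the monotone model.

\begin{theorem}[Approximation]\label{thm:alg}
There is an algorithm that, given $\mathcal I$ and integers $k\ge1$ and $0\le s\le n-1-k$, runs in time $9^s\cdot\mathrm{poly}(|\mathcal I|)$ and has ratio $1/\lceil (n-1-s)/k\rceil$.
\end{theorem}

\begin{theorem}[Hardness of approximation]\label{thm:hard}
Let $k(n)$ and $s(n)$ be integer functions computable in time $\mathrm{poly}(n)$, with $k(n)\ge2$ and $k(n)+s(n)\le n-2$ for all large $n$. Fix $\varepsilon\in(0,1]$. Suppose that, for all large $n$, a polynomial-time algorithm for the $k(n)$-ambiguous contract problem has ratio
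\[
\frac{1+\varepsilon}{\lceil (n-1-s(n))/k(n)\rceil}.
\]
If $s(n)=n^{\Omega(1)}$, then $\mathsf P=\mathsf{NP}$. If $s(n)=\omega(\log n)$, then ETH fails.
\end{theorem}

Thus the ratio $1/\lceil (n-1-s)/k\rceil$ is achievable in polynomial time for $s=O(\log n)$, and under ETH it cannot be beaten by a constant factor for $s=\omega(\log n)$.

\begin{corollary}\label{cor:regimes}
Let $k=k(n)\ge2$ be computable in time $\mathrm{poly}(n)$, and fix $\varepsilon>0$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $k=o(n)$, then ratio $(1-o(1))k/n$ is achievable in polynomial time, and ratio $(1+\varepsilon)k/n$ is not, unless $\mathsf P=\mathsf{NP}$.
\item If $k=\lceil\beta n\rceil$ for a fixed rational $\beta\in(0,1)$, then ratio $1/\lceil1/\beta\rceil$ is achievable in polynomial time, and no larger constant is, unless $\mathsf P=\mathsf{NP}$.
\item If $n-k=O(\log n)$, then an optimal contract can be found in polynomial time. If $n-k=\omega(\log n)$, then ratio $1/2+\varepsilon$ is not achievable in polynomial time, unless ETH fails.
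\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), use $s=0$ in Theorem~\ref{thm:alg} and $s=\lceil\sqrt n\,\rceil$ in Theorem~\ref{thm:hard}. In (b), the quotient $(n-1-s)/k$ tends to $1/\beta$ from below. For (c), use $s=n-1-k$ and $s=n-2-k$, respectively.
\end{proof}

\begin{remark}[The tractability frontier]\label{rem:frontier}
\citet{DFR25} state that exact optimization is \textsf{NP}-hard whenever $k\ge2$ and $n-k=\omega(1)$. By part (c), this cannot hold when $n-k=O(\log n)$, unless $\mathsf P=\mathsf{NP}$. Their reduction from makespan minimization is unaffected. The difficulty is in the padding used to extend the hardness of makespan minimization, which is not polynomial when $n-k$ grows slowly.
\end{remark}

\subsection{The Approximation Algorithm}\label{sec:alg}

The algorithm optimally partitions the $k+s$ competitors of lowest welfare and then applies Proposition~\ref{prop:main}. We begin with the partitioning step.

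\begin{lemma}\label{lem:dp}
If $B\subseteq[n]\setminus\{a\}$ has $k+s$ elements, then $\nu_a^k(B)$ and an optimal partition can be computed in time $9^s\cdot\mathrm{poly}(|\mathcal I|)$.
\end{lemma}

\begin{proof}
For $s=0$ the partition into singletons is optimal, so let $s\ge1$. Start with $K=\emptyset$. Repeat the following $s$ times, stopping early if $|B\setminus K|\le1$: add to $K$ a pair of elements of $B\setminus K$ that minimizes $\nu_a$.

We claim that some optimal partition has at most one element of $B\setminus K$ in each part. This is clear if the process stops early. Otherwise let $b$ be the value of the last pair, which is the largest value chosen. If $\nu_a^k(B)<b$, then no two elements of $B\setminus K$ share a part of an optimal partition, since their pair has value at least $b$. If $\nu_a^k(B)\ge b$, then the $s$ chosen pairs and the $k-s$ remaining singletons form an optimal partition, since also $\nu_a^k(B)\ge\nu_a(\{y\})$ for all $y\in B$. This proves the claim.

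Write $B\setminus K=\{o_1,\dots,o_g\}$. For $E\subseteq K$, let $D(i,\ell,E)$ be the best value of a partition of $E\cup\{o_1,\dots,o_i\}$ into $\ell$ possibly empty parts, each with at most one element outside $K$. Then $D(0,0,\emptyset)=0$, all other entries with $\ell=0$ are $\infty$, and for $i,\ell\ge1$,
\begin{align*}
D(0,\ell,E)&=\min_{E'\subseteq E}\max\{\nu_a(E'),\ D(0,\ell-1,E\setminus E')\},\\
D(i,\ell,E)&=\min_{E'\subseteq E}\max\{\nu_a(E'\cup\{o_i\}),\ D(i-1,\ell-1,E\setminus E')\}.
\end{align*}
By the claim, $\nu_a^k(B)=D(g,k,K)$. There are $3^{|K|}\le9^s$ pairs $E'\subseteq E\subseteq K$, and each value of $\nu_a$ takes one linear program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each action $a$, let $B_a$ consist of $k+s$ actions of lowest welfare in $[n]\setminus\{a\}$. Use Lemma~\ref{lem:dp} to compute
\[
v_a=\max\Bigl\{\nu_a^k(B_a),\ \max_{y\ne a}\nu_a(\{y\})\Bigr\}\ \le\ \nu_a^k([n]\setminus\{a\}).
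\]
Choose $a$ to maximize $W_a-v_a$. By Observation~\ref{obs:sep}, the maximum is at least $\OPT_k$. If it is $0$, pay nothing and recommend action $1$. Otherwise apply Proposition~\ref{prop:main} with $v=v_a$. The set $B$ there consists of the competitors whose welfare is below a threshold. So either $|B|>k+s$, or $B\subseteq B_a$. In the latter case the partition of $B_a$ restricts to a witness for $\nu_a^k(B)\le v_a$.
\end{proof}

\subsection{A Family of Hard Instances}\label{sec:family}

The following construction is used for Theorem~\ref{thm:hard}, and again in Appendix~\ref{app:mon}. Its parameters are:
\begin{itemize}[noitemsep]
\item integers $k\ge1$ and $L\ge2$, and rationals $\delta\in(0,1/4]$ and $\kappa\in(0,1]$;
\item a partition of a set $[d]$ into non-empty sets $J_1,\dots,J_k$;
\item a finite set $Y$ of \emph{items}, with a vector $h_y\in[-1,1]^d$ for each $y\in Y$.
\end{itemize}
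Put
\[
\gamma=\frac{\delta\kappa}{L},\qquad A_\ell=\gamma^{-\ell},\qquad C_\ell=A_\ell-(1-\gamma)\ell,\qquad\eta=\frac{\delta}{4A_L}.
\]
Then $\gamma\le1/8$, we have $C_\ell\ge1$ for $\ell\ge1$, and
\begin{equation}\label{eq:ladder}
C_\ell-C_{\ell-1}=(1-\gamma)(A_\ell-1).
\end{equation}

Each action $x$ has a cost and a \emph{profile} $f_x\in[0,2A_L]^{d+1}$, given in Figure~\ref{fig:instance}. There are $k(L-1)+|Y|+2$ actions, and we may add any number of copies of the null action.

\begin{figure}[ht]
\centering
\begin{tabular}{lccc}
\toprule
action $x$ & $f_{xj}$ for $j\in[d]$ & $f_{x,d+1}$ & cost\\
\midrule
null & $0$ & $0$ & $0$\\
chain action $(i,\ell)$, $i\in[k]$, $\ell\in[L-1]$ & $0$ if $j\in J_i$, and $2A_\ell$ otherwise & $A_\ell$ & $C_\ell$\\
item $y\in Y$ & $A_L(1+h_{yj})$ & $A_L$ & $A_L$\\
target $a$ & $A_L$ & $A_L$ & $C_L$\\
\bottomrule
\end{tabular}
\caption{Profiles and costs in the hard instances.}\label{fig:instance}
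\end{figure}

The outcomes are $0,1,\dots,d+1$. For $j\ge1$ let $p_{xj}=\eta^jf_{xj}$. These probabilities sum to at most $2A_L\eta/(1-\eta)\le\delta$, and outcome $0$ takes the rest, so $p_{x0}\ge3/4$. The rewards are $r_j=\delta j/d$ for $0\le j\le d$, and $r_{d+1}=\eta^{-(d+1)}$. They are strictly increasing, the null action has expected reward $0$, and
\begin{equation}\label{eq:reward}
f_{x,d+1}\le R_x\le f_{x,d+1}+\delta .
\end{equation}
In particular $W_a\ge(1-\gamma)L\ge L-\delta$.

We first describe the payment functions that make the target profitable.

\begin{lemma}\label{lem:complete}
Let $z$ be a probability distribution on $J_i$. There is a monotone payment function that separates $a$ at level $0$ from the null actions, the actions $(i,1),\dots,(i,L-1)$, and all items $y$ with $\sum_{j\in J_i}z_jh_{yj}\le0$.
\end{lemma}

\begin{proof}
Let
\[
t_j=\frac{C_L}{A_L}\sum_{j'\in J_i,\ j'\le j}z_{j'}\,\eta^{-j'}\qquad(0\le j\le d+1).
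\]
This function is monotone and has $t_0=0$. For every action $x$,
\[
T_x(t)=\frac{C_L}{A_L}\Bigl(\sum_{j'\in J_i}z_{j'}f_{xj'}+e_x\Bigr),\qquad\text{where}\quad
e_x=\sum_{j'\in J_i}z_{j'}\sum_{j>j'}\eta^{j-j'}f_{xj}\in[0,\delta].
\]
Hence the target is paid at least its cost $C_L$, and a null action is paid $0$. Action $(i,\ell)$ is paid at most $\delta\le C_\ell$. Each item in the statement is paid at most $C_L+\delta\le A_L$.
\end{proof}

For the opposite direction we use a duality bound on payments. Following \citet{DFR25}, we say that $t$ \emph{protects} $x$ against $y$ if $U_A(x\mid t)\ge U_A(y\mid t)$.

\begin{lemma}\label{lem:dual}
Let $\lambda$ be a distribution over actions, and let $q\in[0,1/2]$ satisfy $\sum_y\lambda_yf_y\ge qf_x$ in every coordinate. If a payment function $t$ protects $x$ against all actions in the support of $\lambda$, then
\[
(1-q)\,T_x(t)\ge c_x-\sum_y\lambda_yc_y .
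\]
\end{lemma}

\begin{proof}
We have $\sum_y\lambda_yp_{yj}\ge qp_{xj}$ for $j\ge1$ by assumption, and for $j=0$ because $p_{y0}\ge3/4$. Thus $T_x(t)-c_x\ge\sum_y\lambda_y(T_y(t)-c_y)\ge qT_x(t)-\sum_y\lambda_yc_y$.
\end{proof}

\begin{definition}[Overload]
A set $S\subseteq Y$ \emph{overloads} $i\in[k]$ if there are a distribution $\mu$ on $S$ and a number $\kappa'\ge\kappa$ such that $\bar h=\sum_y\mu_yh_y$ satisfies $\bar h_j\ge\kappa'$ for $j\in J_i$, and $\bar h_j\ge-\kappa'$ for $j\in[d]\setminus J_i$.
\end{definition}

\begin{lemma}\label{lem:sound}
Suppose that in every partition of $Y$ into possibly empty sets $S_1,\dots,S_k$, some $S_i$ overloads $i$. Then $\OPT_k\le1+2\delta$, even when non-monotone payments are allowed.
\end{lemma}

\begin{proof}
Let $\langle\tau,x\rangle$ be an IC $k$-ambiguous contract. For every $y\ne x$, some function in $\tau$ protects $x$ against $y$. By consistency, it suffices to bound $R_x-T_x(t)$ for a single $t\in\tau$.

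The null actions, the items, and the actions $(i,1)$ have welfare at most $1+\delta$, by \eqref{eq:reward}. If $x=(i,\ell)$ with $\ell\ge2$, let $t$ protect $x$ against $(i,\ell-1)$. The profile of $(i,\ell-1)$ is $\gamma f_x$. Lemma~\ref{lem:dual} with $q=\gamma$, together with \eqref{eq:ladder}, gives $T_x(t)\ge A_\ell-1$. So the principal's utility is at most $1+\delta$.

It remains to treat $x=a$. For each $i\in[k]$, choose a function in $\tau$ that protects $a$ against $(i,L-1)$.

\medskip\noindent\textbf{Case 1:} \emph{The same function $t$ is chosen for two indices $i\ne i'$.}
Since $J_i$ and $J_{i'}$ are disjoint, the average of the profiles of $(i,L-1)$ and $(i',L-1)$ is at least $\gamma f_a$. Lemma~\ref{lem:dual} and \eqref{eq:ladder} give $T_a(t)\ge A_L-1$. The principal's utility is at most $1+\delta$.

\medskip\noindent\textbf{Case 2:} \emph{The $k$ chosen functions are distinct.}
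Then $\tau=\{t^1,\dots,t^k\}$, where $t^i$ protects $a$ against $(i,L-1)$. Partition $Y$ into sets $S_1,\dots,S_k$ so that $t^i$ also protects $a$ against every item in $S_i$. Some $S_i$ overloads $i$, with witnesses $\mu$, $\kappa'$, and $\bar h$.

Define $\omega,\sigma>0$ by $\omega+\sigma=1$ and $\sigma\kappa'=\omega\gamma$. Let $\lambda$ put weight $\omega$ on $(i,L-1)$ and weight $\sigma\mu_y$ on each $y\in S_i$. Put $q=\omega\gamma+\sigma$, and note that $q\le2\gamma/\kappa\le1/2$. Coordinate $j$ of $A_L^{-1}\sum_y\lambda_yf_y$ equals
\[
\begin{cases}
\sigma(1+\bar h_j)\ \ge\ \sigma+\sigma\kappa'=q&\text{if }j\in J_i,\\
2\omega\gamma+\sigma(1+\bar h_j)\ \ge\ 2\omega\gamma+\sigma-\sigma\kappa'=q&\text{if }j\in[d]\setminus J_i,\\
\omega\gamma+\sigma=q&\text{if }j=d+1.
\end{cases}
\]
So Lemma~\ref{lem:dual} applies. Using $1-q=\omega(1-\gamma)$ and \eqref{eq:ladder}, we get
\[
T_a(t^i)\ \ge\ \frac{\omega(C_L-C_{L-1})-\sigma(A_L-C_L)}{\omega(1-\gamma)}
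\ =\ A_L-1-\frac{\gamma L}{\kappa'}\ \ge\ A_L-1-\delta .
\]
By \eqref{eq:reward}, the principal's utility is at most $1+2\delta$.
\end{proof}

\subsection{Hardness of Approximation}

An instance of \Partition{} consists of positive integers $b_1,\dots,b_N$ with sum $2Q$, and asks whether some subset sums to $Q$. We may assume that $Q$ is an integer and that every $b_y\le Q$. The problem is \textsf{NP}-hard \citep{GJ79}. Under ETH it cannot be solved in time $2^{o(N)}$ times a polynomial in the input length. \citet{JLL16} prove this for \textsc{Subset Sum}, and the standard reduction to \Partition{} adds only two numbers.

\begin{proposition}\label{prop:reduction}
Fix a rational $\delta\in(0,1/4]$. Given a \Partition{} instance and integers $k,L\ge2$ and $n\ge k(L-1)+N+2$, one can construct, in time polynomial in $n$ and the input length, a contract instance with $n$ actions such that:
\begin{enumerate}[noitemsep]
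\item if the answer is yes, then $\OPT_k\ge\OPT_k^\mon\ge L-\delta$;
\item if the answer is no, then $\OPT_k^\mon\le\OPT_k\le1+2\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the construction of Section~\ref{sec:family} with $Y=[N]$ and $\kappa=1/(NQ)$, and pad it to $n$ actions with null actions. Let $J_1$ and $J_2$ be disjoint copies of $Y$, and let $J_3,\dots,J_k$ be singletons. Define
\[
h_{yj}=\begin{cases}
b_y/Q-1&\text{if }j\in J_1\cup J_2\text{ is a copy of }y,\\
b_y/Q&\text{if }j\in J_1\cup J_2\text{ is a copy of another item},\\
1&\text{if }j\in J_3\cup\dots\cup J_k .
\end{cases}
\]
Here $d=2N+k-2$, and every number in the instance has $O(dL\log(1/\gamma))$ bits. So the construction takes polynomial time.

\medskip\noindent\textbf{Case 1:} \emph{The answer is yes.}
Split $Y$ into sets $S_1$ and $S_2$, each of sum $Q$. For $i\in\{1,2\}$, let $z^i$ put mass $b_y/Q$ on the copy in $J_i$ of each $y\in S_i$. Then $\sum_jz^i_jh_{yj}=0$ for all $y\in S_i$. For $i\ge3$, let $z^i$ be the only distribution on $J_i$. Lemma~\ref{lem:complete} gives a collection $\tau$ of $k$ monotone functions with $U_A(a\mid\tau)\ge0\ge U_A(x\mid\tau)$ for all $x\ne a$. Lemma~\ref{lem:scale} at level $0$ yields $\OPT_k^\mon\ge W_a\ge L-\delta$.

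\medskip\noindent\textbf{Case 2:} \emph{The answer is no.}
Consider any partition $S_1,\dots,S_k$ of $Y$. If $S_i\ne\emptyset$ for some $i\ge3$, then a point mass on any of its items shows that $S_i$ overloads $i$, with $\kappa'=1$. Otherwise some $S_i$ with $i\in\{1,2\}$ has sum at least $Q+1$. For the uniform distribution on this $S_i$,
\[
\bar h_j\ge\frac1{|S_i|}\Bigl(\frac{Q+1}{Q}-1\Bigr)\ge\kappa\qquad\text{for }j\in J_1\cup J_2,
\]
and $\bar h_j=1$ for all other $j\in[d]$. So $S_i$ overloads $i$, with $\kappa'=\kappa$. Lemma~\ref{lem:sound} gives $\OPT_k\le1+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $\varepsilon$ is rational. Put $\delta=\varepsilon/4$, and let $n_0$ be a constant beyond which the hypotheses hold. Given a \Partition{} instance with $N$ numbers, find the least $n\ge n_0$ with $s(n)\ge N$. Let $k=k(n)$, $s=s(n)$, and $L=\lceil (n-1-s)/k\rceil$. Then $L\ge2$ and $k(L-1)\le n-2-s\le n-2-N$, so Proposition~\ref{prop:reduction} applies.

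Run the assumed algorithm on the resulting instance. If the answer is no, it returns utility at most $1+2\delta$. If the answer is yes, it returns utility at least
\[
(1+\varepsilon)\,\frac{L-\delta}{L}\ \ge\ (1+\varepsilon)\Bigl(1-\frac\varepsilon8\Bigr)\ >\ 1+\frac\varepsilon2=1+2\delta .
\]
Both statements hold in either model. We have therefore decided \Partition{} in time polynomial in $n$ and the input length. If $s(n)=n^{\Omega(1)}$, then $n=N^{O(1)}$, so $\mathsf P=\mathsf{NP}$. If $s(n)=\omega(\log n)$, then $n=2^{o(N)}$, so ETH fails.
\end{proof}

\section{Conclusion and Future Work}

We determined the succinctness gap for every $n$ and $k$, with and without monotonicity. For $k\ge2$ we showed that the same quantity, with $n$ reduced by a lower-order term, governs polynomial-time approximation.

Our hard instances have exponentially large rewards and very small probabilities. It would be interesting to find the approximation threshold when all numbers are given in unary. Another question is whether a sparse-window argument can bound the cost of succinctness for ambiguous mechanisms.

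\appendix

\section{The Monotone Succinctness Gap}\label{app:mon}

Throughout this appendix, payment functions and the quantities $\nu_a$ refer to the monotone model.

\begin{theorem}[Exact monotone gap]\label{thm:mon}
For all $n\ge3$ and $k\ge1$,
\[
\rho_k^\mon(\Gamma_n)=\frac1{\lceil (n-2)/k\rceil}.
\]
\end{theorem}

The numerator drops from $n-1$ to $n-2$ because, under monotonicity, the null action can share a payment function with another competitor at no cost.

\begin{lemma}\label{lem:null}
Suppose $0\le v<W_a$, and let $y\notin\{1,a\}$ satisfy $W_y\le W_a$ and $\nu_a(\{y\})\le v$. Then $\nu_a(\{1,y\})\le v$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $c_y\ge c_a$.
Let $\alpha=(v+c_a)/R_a\in[0,1)$. The linear contract $\alpha r$ gives action $1$ utility $0$, and
\[
U_A(y\mid\alpha r)=\alpha W_y-(1-\alpha)c_y\le\alpha W_a-(1-\alpha)c_a=U_A(a\mid\alpha r)=v .
\]

\medskip\noindent\textbf{Case 2:} $c_y<c_a$.
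Let $t$ separate $a$ from $\{y\}$ at level $v$, and let $b=\min_jt_j$. Then
\[
b\le T_y(t)\le v+c_y<v+c_a\le T_a(t).
\]
Action $1$ is supported on outcomes of reward zero, and by monotonicity $t$ equals $b$ on all of them. Define the monotone payment function $t'$ by
\[
t'_j=\frac{v+c_a}{T_a(t)-b}\,(t_j-b).
\]
Then $U_A(1\mid t')=0$ and $U_A(a\mid t')=v$. Finally,
\[
T_y(t')=(v+c_a)\,\frac{T_y(t)-b}{T_a(t)-b}\le(v+c_a)\,\frac{T_y(t)}{T_a(t)}\le v+c_y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Let $L=\lceil (n-2)/k\rceil$.

\medskip\noindent\textbf{Lower bound.}
Consider an instance with $\OPT_\infty^\mon>0$. Let $\langle\tau,a\rangle$ be an optimal unrestricted monotone contract, and let $v=U_A(a\mid\tau)$. By Observation~\ref{obs:sep}, $\nu_a(\{y\})\le v$ for all $y\ne a$. We apply Proposition~\ref{prop:main} with $s=1$, and need only check that $|B|\le k+1$ implies $\nu_a^k(B)\le v$.

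If $|B|\le k$, use singletons. Suppose $|B|=k+1$. We have $1\in B$, because $W_1=0<v+u\le W_a$. Every other $y\in B$ has $W_y<W_a$. By Lemma~\ref{lem:null}, we may pair action $1$ with one such $y$ and leave the other $k-1$ actions as singletons. Hence $\OPT_k^\mon\ge\OPT_\infty^\mon/L$.

\medskip\noindent\textbf{Upper bound.}
We may assume $L\ge2$. Use the construction of Section~\ref{sec:family} with $d=k$, $J_i=\{i\}$, $\kappa=1$, and a single item $y$ with $h_y=(1,\dots,1)$. It has $k(L-1)+3\le n$ actions, and we pad it to $n$ with null actions. The set $\{y\}$ overloads every $i$, so Lemma~\ref{lem:sound} gives $\OPT_k^\mon\le1+2\delta$.

Lemma~\ref{lem:complete} provides $k$ monotone functions that together separate $a$ at level $0$ from the null actions and all chain actions. Add the monotone function that pays $(C_L/A_L)\,r_{d+1}$ on outcome $d+1$ and nothing elsewhere. It pays both $a$ and $y$ exactly $C_L<A_L$ in expectation, so it separates $a$ from $\{y\}$ at level $0$. By Lemma~\ref{lem:scale}, $\OPT_\infty^\mon\ge\OPT_{k+1}^\mon\ge W_a\ge L-\delta$. Therefore
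\[
\rho_k^\mon(\Gamma_n)\le\frac{1+2\delta}{L-\delta},
\]
and letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
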